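\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tpi}{\widetilde{\pi}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}{Example}[section]

\title{A short proof of merging for wave-like Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saloff-Coste and Z\'u\~niga showed that a lazy walk on the $N$-point circle,
perturbed at one edge and transported at each step by a fixed permutation,
merges in relative-sup within order $N^2$ steps. We give a short,
self-contained proof. We also show that laziness is unnecessary when $N$ is
odd, which answers a question in their paper.
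\end{abstract}

\section{Introduction}

In \cite{SZ}, Saloff-Coste and Z\'u\~niga studied the time inhomogeneous
chains obtained by moving a single Markov kernel $K$ around a finite set $V$.
Given a bijection $g$ of $V$, put
\[
K_i(x,y)=K(g^{i-1}x,g^{i-1}y),\qquad K_{0,n}=K_1K_2\cdots K_n .
\]
The sequence $(K_i)_1^\infty$ is \emph{merging in relative-sup} when
\[
d(n)=\max_{x,y,z\in V}\left|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\right|
\]
tends to $0$. Its merging time is $T_\infty(\eta)=\min\{n:d(n)<\eta\}$.
We set $d(n)=\infty$ if a denominator vanishes. For the general theory of
merging, see \cite{SZ1,SZ2,Sen}.

The main quantitative result of \cite{SZ}, Theorem 5.3, concerns the lazy walk
on a circle of $N$ points in which one edge has weight $1+\epsilon$ and the
others have weight $1$. For every $g$, the invariant measure of the kernel
$K(x,g^{-1}y)$ is constant up to a factor $1+\epsilon$, and
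\[
T_\infty(\eta)\le C(\epsilon)N^2(1+\log_+1/\eta).
\]
Its companion, Theorem 5.1, gives such a merging time for the nonlazy walk,
with a bound on the invariant measure as a hypothesis. We prove both in
Section~\ref{sec-circle}, with explicit constants. The remaining theorem proved
in \cite{SZ}, the general criterion of Theorem 3.6, is obtained in
Section~\ref{sec-red}. Section~\ref{sec-nonlazy}, which is not needed for any of
these, removes the hypothesis from Theorem 5.1.

The original proof of the merging bound takes the spectrum of the circle and a
Nash inequality for it, transfers both by a comparison of Dirichlet forms, and
then applies the theory of \cite{DS}. Here all of this is replaced by
Proposition~\ref{pro-main}. We follow a single density and use Cauchy--Schwarz
along one path to bound its squared oscillation by the variance it loses in the
next step. Two telescoping sums then give the result. For the invariant measure,
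\cite{SZ} uses an irreducibility result from \cite{SZ1}, a lemma locating the
extreme values, and four cases. We count the points of a level set instead, and
irreducibility comes out as a consequence.

Bounds of the same quadratic type are known for walks on Eulerian digraphs,
through evolving sets \cite{Mon} and through the spectral profile \cite{BPS}.
The argument closest to ours is that of Lyons \cite[Section 3]{Ly}, who adapts
one of Coulhon. For reversible chains with holding, he bounds a sup norm by the
one-step loss of $\ell^2$ norm, sums over time, and concludes by duality.
We borrow the summation over time, but use neither reversibility, holding nor
duality. The variance identity \eqref{var} is standard; see \cite{Fi,NOOT}.
Taking reciprocals in \eqref{nash} is a discrete form of Nash's argument
\cite{Na,DS}. The reduction \eqref{shift}, and the idea of comparing both
extremes of the invariant measure with its value at an end of the heavy edge,
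are from \cite{SZ}.

\section{Reduction to a homogeneous chain}\label{sec-red}

Let $G$ be the permutation matrix with $G(x,gx)=1$, and set $\tK=KG$, so that
$\tK(x,gy)=K(x,y)$. As $K_i=G^{i-1}KG^{1-i}$, we have $K_{0,n}=(KG)^nG^{-n}$,
that is,
\begin{equation}\label{shift}
K_{0,n}(x,z)=\tK^n(x,g^nz).
\end{equation}
Throughout, $\tpi$ is an invariant probability measure of $\tK$. One exists
because $V$ is finite. We do not assume in advance that it is unique or
positive. Invariance means that
\begin{equation}\label{inv}
\sum_x\tpi(x)K(x,y)=\tpi(gy),\qquad y\in V.
\end{equation}
Later sections use only \eqref{shift} and \eqref{inv}. The first of these also
gives the general criterion.

\begin{theo}[{\cite[Theorem 3.6]{SZ}}]\label{th-wave}
Relative-sup merging of $(K_i)_1^\infty$ is equivalent to $\tK$ being
irreducible and aperiodic. In that case,
\[
\left|\frac{K_{0,n}(x,z)}{\tpi(g^nz)}-1\right|\le
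\left(\frac1{\tpi(x)}-1\right)^{1/2}
\left(\frac1{\tpi(g^nz)}-1\right)^{1/2}\widetilde\sigma_1^{\,n},
\]
with $\widetilde\sigma_1$ the second largest singular value of $\tK$ on
$\ell^2(\tpi)$.
\end{theo}

\begin{proof}
If $d(n)$ is finite, then every entry of $\tK^n$ is positive by \eqref{shift},
so $\tK$ is irreducible and aperiodic. Conversely, for such a kernel the
classical convergence theorem gives $\tK^n(x,y)\to\tpi(y)>0$, and hence
$d(n)\to0$.

The function $\varphi_x=\mathbf 1_x/\tpi(x)-1$ has mean zero and squared norm
$1/\tpi(x)-1$ in $\ell^2(\tpi)$, and
\[
\frac{\tK^n(x,y)}{\tpi(y)}-1=\langle\varphi_x,\tK^n\varphi_y\rangle .
\]
The operator $\tK$ preserves the space of mean zero functions, and its norm on
that space is $\widetilde\sigma_1$. Apply Cauchy--Schwarz with $y=g^nz$.
\end{proof}

\begin{rem}
The convention on zero denominators is needed for the equivalence. If $0/0$ were
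read as $1$, a kernel sending all states to the same state would be merging
without being irreducible. The convention has no effect on the results below.
\end{rem}

\section{Oscillation and variance}\label{sec-osc}

For $a\in(0,1]$, let $\Gamma_a(K)$ be the bipartite graph on a left and a right
copy of $V$ in which the left vertex $x$ is joined to the right vertex $y$ when
$K(x,y)\ge a$. This graph does not depend on $g$.

\begin{pro}\label{pro-main}
Let $|V|=N$. Assume that $\Gamma_a(K)$ is connected and that
$\max\tpi\le c\min\tpi$. Then $\tpi$ is the only invariant probability measure
of $\tK$, the sequence $(K_i)_1^\infty$ is merging in relative-sup, and
\[
T_\infty(\eta)\le\frac{15c}{a}\,N^2(1+\log_+1/\eta),\qquad\eta>0.
\]
\end{pro}

\begin{proof}
Note that $\tpi\ge1/(cN)$. Set $T=\lceil2cN^2/a\rceil$, fix $o\in V$, and define
\[
h_n(y)=\frac{\tK^n(o,y)}{\tpi(y)},\qquad
\omega_n=\max h_n-\min h_n,\qquad v_n=\tpi(h_n^2)-1 .
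\]
The function $h_n$ is nonnegative with mean $1$ and variance $v_n$. Therefore
\begin{equation}\label{easy}
|h_n-1|\le\omega_n,\qquad v_n\le\max h_n-1\le\omega_n,\qquad
v_n\le\omega_n^2/4 .
\end{equation}
The last bound holds because $h_n$ stays within $\omega_n/2$ of a constant.
By definition,
\begin{equation}\label{rec}
\sum_x\tpi(x)K(x,y)h_n(x)=\tpi(gy)h_{n+1}(gy).
\end{equation}
Together with \eqref{inv}, this says that each value of $h_{n+1}$ is an average
of values of $h_n$. Thus $\omega_n$ is nonincreasing. Expanding the square and
using \eqref{inv} and \eqref{rec} also gives
\begin{equation}\label{var}
\sum_{x,y}\tpi(x)K(x,y)\bigl(h_n(x)-h_{n+1}(gy)\bigr)^2=v_n-v_{n+1}.
\end{equation}

Label each left vertex $x$ of $\Gamma_a(K)$ with $h_n(x)$ and each right vertex
$y$ with $h_{n+1}(gy)$. Join a left vertex labeled $\min h_n$ to one labeled
$\max h_n$ by a simple path. It has fewer than $2N$ edges, the increments of the
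label along it add up to $\omega_n$, and each edge has weight
$\tpi(x)K(x,y)\ge a/(cN)$ in \eqref{var}. By Cauchy--Schwarz,
\begin{equation}\label{key}
\omega_n^2\le T(v_n-v_{n+1}).
\end{equation}

We first deduce that $v_T\le1$. We may suppose $v_T>0$. For $n<T$, \eqref{easy}
and \eqref{key} give $0<v_{n+1}\le v_n\le\omega_n$, and so
\begin{equation}\label{nash}
\frac1{v_{n+1}}-\frac1{v_n}=\frac{v_n-v_{n+1}}{v_nv_{n+1}}
\ge\frac{v_n-v_{n+1}}{\omega_n^2}\ge\frac1T .
\end{equation}
Summing over $0\le n<T$ yields $1/v_T\ge1$.

Next, sum \eqref{key} over the times $n,\dots,n+T-1$. Since the oscillation is
nonincreasing,
\[
\omega_{n+T}^2\le v_n,\qquad n\ge0 .
\]
Hence $\omega_{2T}\le1$ and, by \eqref{easy}, $\omega_{n+T}\le\omega_n/2$.
It follows that
\begin{equation}\label{decay}
\left|\frac{\tK^n(o,y)}{\tpi(y)}-1\right|\le2^{2-k}
\qquad\text{for all } o,y\in V,\ k\ge2,\ n\ge kT .
\end{equation}
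In particular, $\tpi$ is unique. If two numbers are within $\delta\le1/2$ of
$1$, their ratio is within $4\delta$ of $1$. So \eqref{shift} and \eqref{decay}
give $d(n)\le2^{4-k}$ for $k\ge3$ and $n\ge kT$. To finish, take
$k=5+\lfloor\log_2\max\{1,1/\eta\}\rfloor$ and use $T\le3cN^2/a$.
\end{proof}

\section{A heavy edge on the circle}\label{sec-circle}

Let $V=\mathbb Z/N\mathbb Z$ with $N\ge3$. Fix $\epsilon>0$ and put
$\theta=\epsilon/(2+\epsilon)$, so that $(1+\theta)/(1-\theta)=1+\epsilon$.
The walk with weight $1+\epsilon$ on the edge $\{0,1\}$ has the kernel
\[
K(0,1)=K(1,0)=\frac{1+\theta}2,\qquad
K(0,-1)=K(1,2)=\frac{1-\theta}2=\frac1{2+\epsilon},
\]
and $K(x,x\pm1)=1/2$ for $x\notin\{0,1\}$. Its lazy version is $P=(I+K)/2$.

For us, $N$ is always the number of vertices. In \cite{SZ} the circle is
introduced with an odd number $N$ of vertices, while the theorems write it as
$\{0,\dots,N\}$. This shift of the index affects only the constants.

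\begin{theo}[{\cite[Theorem 5.1]{SZ}}]\label{th-K}
Let $N$ be odd, and let $g$ be a permutation of $V$ for which
$\max\tpi\le c\min\tpi$. Then $(K_i)_1^\infty$ satisfies
\[
T_\infty(\eta)\le15c(2+\epsilon)N^2(1+\log_+1/\eta),\qquad\eta>0.
\]
\end{theo}

\begin{proof}
Take $a=1/(2+\epsilon)$. In $\Gamma_a(K)$, the right vertex $y$ is joined to the
left vertices $y-1$ and $y+1$. Since $2$ generates $\mathbb Z/N\mathbb Z$, the
graph is connected, and Proposition~\ref{pro-main} applies.
\end{proof}

We now come to the main theorem. Here $N$ may have either parity.

\begin{theo}[{\cite[Theorem 5.3]{SZ}}]\label{th-P}
Let $g$ be any permutation of $V$. The kernel $\tP(x,y)=P(x,g^{-1}y)$ has a
unique invariant probability measure $\tpi$, and
\begin{equation}\label{ratio}
\max\tpi\le(1+\epsilon)\min\tpi .
\end{equation}
The sequence $P_i(x,y)=P(g^{i-1}x,g^{i-1}y)$ satisfies
\[
T_\infty(\eta)\le30(1+\epsilon)(2+\epsilon)N^2(1+\log_+1/\eta),\qquad\eta>0.
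\]
\end{theo}

\begin{proof}
For $a=1/(4+2\epsilon)$, the graph $\Gamma_a(P)$ is connected, as the right
vertex $y$ is joined to the left vertices $y$ and $y+1$. By
Proposition~\ref{pro-main}, we need only prove \eqref{ratio} for an invariant
probability measure $\tpi$, which we may assume is not constant. Write
\[
M=\max\tpi,\qquad m=\min\tpi,\qquad s=\min\{\tpi(0),\tpi(1)\}.
\]
We show that $M\le(1+\theta)s$ and $m\ge(1-\theta)s$. Invariance reads
\begin{equation}\label{four}
4\tpi(gy)=2K(y-1,y)\,\tpi(y-1)+\tpi(y)+\tpi(y)+2K(y+1,y)\,\tpi(y+1).
\end{equation}
For each value $t$ of $\tpi$, there is a point $y$ such that
\begin{equation}\label{count}
\tpi(gy)=t,\quad\text{but $\tpi(y-1)$, $\tpi(y)$, $\tpi(y+1)$ are not all
equal to $t$.}
\end{equation}
Indeed, $S=\{\tpi=t\}$ is a nonempty proper subset of the circle. So fewer than
$|S|$ points $y$ have $y-1,y,y+1\in S$, whereas exactly $|S|$ have $gy\in S$.

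Choose $y$ as in \eqref{count} for $t=M$. Then $y\in\{0,1\}$, for otherwise all
four coefficients on the right of \eqref{four} are at most $1$, and that side is
less than $4M$. The right side thus has total weight $4+\theta$, of which at
least $1+\theta$ falls on each of $\tpi(0)$ and $\tpi(1)$. Hence
$4M\le(1+\theta)s+3M$, which is the first bound.

Choose $y$ as in \eqref{count} for $t=m$, and suppose that $m<(1-\theta)s$.
On the right of \eqref{four}, a term coming from $0$ or $1$ is at least
$(1-\theta)s>m$, and every other term is just a value of $\tpi$. So all four
terms are at least $m$, and by \eqref{count} one is larger. Their sum is $4m$,
a contradiction.
\end{proof}

\section{Further results: The nonlazy walk}\label{sec-nonlazy}

Remark 5.2 of \cite{SZ} asks for which permutations the conclusion of
Theorem~\ref{th-K} holds. The hypothesis is verified there for
$g(x)=x\pm1$ and $g(x)=x\pm2$, and it is suggested that it holds for all $g$.
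This is so.

\begin{theo}\label{th-all}
Let $N$ be odd, let $K$ be as in Section~\ref{sec-circle}, and let $g$ be any
permutation of $V$. Then $\max\tpi\le(1+\epsilon)^2\min\tpi$, and
$(K_i)_1^\infty$ satisfies
\[
T_\infty(\eta)\le15(1+\epsilon)^2(2+\epsilon)N^2(1+\log_+1/\eta),\qquad\eta>0.
\]
\end{theo}

\begin{proof}
By Theorem~\ref{th-K}, only the first assertion needs proof. Let $m$ and $M$ be
the extreme values of $\tpi$. We may assume $m<M$. We claim that, apart from
finitely many points, $(m,M)$ is covered by the two intervals
\[
I_j=[(1-\theta)\tpi(j),(1+\theta)\tpi(j)],\qquad j=0,1 .
\]
Let $t\notin I_0\cup I_1$ differ from all values of $\tpi$. Put
$A(x,y)=\tpi(x)K(x,y)-t/2$ if $y=x\pm1$, and $A(x,y)=0$ otherwise. Both entries
$A(x,x\pm1)$ are nonzero and have the sign of their sum $\tpi(x)-t$. Using
\eqref{inv}, we get
\[
\sum_{x,y}|A(x,y)|=\sum_x|\tpi(x)-t|=\sum_y|\tpi(gy)-t|
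=\sum_y\Bigl|\sum_xA(x,y)\Bigr| .
\]
There is thus no cancellation in any column, which means that $\tpi(y-1)-t$ and
$\tpi(y+1)-t$ have the same sign for every $y$. As $N$ is odd, $\tpi-t$ has
constant sign. So $t\notin(m,M)$, and the claim follows.

Each $I_j\cap(0,\infty)$ has measure at most $\log(1+\epsilon)$ with respect to
$dt/t$. Therefore $\int_m^Mdt/t\le2\log(1+\epsilon)$, which gives $m>0$ and
$M\le(1+\epsilon)^2m$.
\end{proof}

\begin{example}
The constant $(1+\epsilon)^2$ is attained. Let $N=5$, and let $g$ fix $0$ and
send $1\mapsto2\mapsto3\mapsto4\mapsto1$. With $r=1/(1+\epsilon)$, substitution
in \eqref{inv} shows that $(\tpi(0),\dots,\tpi(4))$ is proportional to
\[
\bigl(1,\ r,\ 1+\theta,\ (1-\theta)r,\ 1+\theta\bigr).
\]
Hence $\tpi(2)/\tpi(3)=(1+\epsilon)^2$.
\end{example}

\begin{rem}
The bound on $\tpi$ in Theorem~\ref{th-all} is an entrywise perturbation
estimate of the kind studied by O'Cinneide \cite{OC}; see also \cite{TVW}.
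Once $\tK$ is known to be irreducible, it can also be derived from the Markov
chain tree theorem, by comparison with the doubly stochastic case $\epsilon=0$.
The proof above needs neither ingredient.
\end{rem}

\end{document}
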